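# The Square-Root Law of Anecdotal Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** A biased sender observes $n$ noisy signals of a state, called anecdotes, and shows at most $k$ of them to a receiver. Neither player can commit. We determine how much the receiver learns in the most informative perfect Bayesian equilibrium as $k$ grows. When the noise has a bounded score, as in the standard heavy-tailed examples, his mean squared error has order $1/k^2+1/n$. For $k\ll\sqrt n$ it is asymptotic to $\pi^2/(6L^2k^2)$, where $L$ is the supremum of the score. Thus $k$ anecdotes picked by an interested party are worth on the order of $k^2$ random ones. The error matches the Cramér–Rao bound for the *entire* sample if and only if $k/\sqrt n\to\infty$. Neither limit depends on the size of the bias, and neither improves if the receiver can commit. In particular, the best equilibrium escapes the curse of informedness.

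> The plural of anecdote is data.
> *— attributed to Raymond Wolfinger*

## 1 Introduction

A lobbyist holds a million case files and can submit a thousand. The legislator knows that the files are genuine, and that the lobbyist wants him to overestimate the problem they describe. How much can he learn? One might hope for as much as from a thousand random files. One might also fear that he learns nothing, since a large archive contains a thousand files supporting almost any position.

Haghtalab, Immorlica, Lucier, Mobius and Mohan (2022) give grounds for the fear. Their sender shows one of $n$ signals. In translation invariant equilibria, any conflict of interest drives a well-informed sender into the tail of her sample, and with heavy tails her report becomes worthless as $n$ grows. They call this the *curse of informedness*. They close by asking what happens with several anecdotes. Aligned players should gain enormously, but they suggest that a conflict of interest might reduce or even reverse the gain.

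This paper answers that question for large $k$, with a bounded state space and no restriction on strategies. The answer is a square-root law: a biased sender can credibly convey the information in $n$ observations by showing little more than $\sqrt n$ of them.

### 1.1 Summary of Results

Let $f$ be the noise density and $s=-f'/f$ its score. Two numbers govern the results: the Fisher information $I=\int s^2f$ and the largest score $L=\sup s$. Suppose for this summary that $L$ is finite.

**The Square-Root Law.** The receiver's loss in the best equilibrium is asymptotic to

$$\frac{\pi^2}{6L^2k^2}\quad\text{if } k\ll\sqrt n,\qquad\qquad \frac1{nI}\quad\text{if }k\gg\sqrt n .$$

The second expression is his loss when he sees the whole sample. No constant multiple of $\sqrt n$ anecdotes attains it (Theorem 1).

**Certificate Equilibria.** The receiver responds only to a sparse family of combinations of anecdotes, which we call certificates. Raising the frequency of suitable anecdotes by a fraction $1/k$ multiplies the number of suitable $k$-sets by about $e$. The best certificate the sender can find therefore locates the state to within order $1/k$. The main difficulty is to make the receiver's response exactly Bayesian after every certificate, although he sees its contents (Theorem 2).

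**Experts and Bias.** For large fixed $k$, the best loss stays close to $\pi^2/(6L^2k^2)$ however large $n$ becomes. The disclosed anecdotes do not drift into the tail, and the size of the bias has no first-order effect.

**Commitment.** The lower bounds hold even if the receiver commits, randomizes and listens to cheap talk. At scale $1/(kL)$, his error is always at least as dispersed as a standard Gumbel variable, whose variance is $\pi^2/6$ (Theorem 3).

### 1.2 Related Work

Preferences are those of Crawford and Sobel (1982), and evidence is verifiable as in Milgrom (1981). Apart from Haghtalab et al. (2022), the closest paper is Di Tillio, Ottaviani and Sørensen (2021), who determine when the $k$ highest of $n$ signals are more informative than $k$ random ones. Farina et al. (2026) study limited disclosure in theory and in the laboratory. Gao (2022) studies disclosure from large datasets of uncertain size. Here the size is known, and we optimize over all equilibria.

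The idea that a listener can benefit from discriminating among equally favorable facts is due to Fishman and Hagerty (1990). Glazer and Rubinstein (2006) find optimal rules that accept only designated combinations of facts. They, Sher (2011) and Hart, Kremer and Perry (2017) give conditions under which receiver commitment has no value. Those results concern senders whose ranking of actions does not depend on the state, and they do not identify the attainable loss in our problem.

A benevolent sender who knows the state can pick $k$ observations whose average is within roughly $n^{-k}$ of it (Ma et al., 2018; Barak-Pelleg and Berend, 2026). Our lower bound shows that any fixed bias destroys this exponential gain.

Two tools come from computer science. Proving that a set is large by exhibiting an element with a rare hash value goes back to Goldwasser and Sipser (1986). Chaidos et al. (2024) use hashed tuples for this purpose and prove nearly matching bounds on their length. The $1/k$ resolution for counting is already present in their work, where the verifier follows a fixed protocol. Our entropy inequality adapts the coding argument of Paturi, Pudlák and Zane (1997), and is an analogue of Traxler's (2009) influence bound for Boolean formulas. To our knowledge, the equilibrium construction, the sharp constant and the $\sqrt n$ threshold are new.

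## 2 A Model with Several Anecdotes

### 2.1 Model Setup

**Preferences.** The state $\theta$ has a continuous, strictly positive prior density $p$ on $[0,1]$. The receiver (he) chooses $a\in\mathbb R$ and gets $-(a-\theta)^2$. The sender (she) gets $-(a-\theta-b)^2$, where $b>0$ is fixed and known. A negative bias is handled by reflection.

**Sender's knowledge.** She observes $\vec x=(x_1,\dots,x_n)$, where the $x_i-\theta$ are independent draws from a distribution $F$ with density $f$. We write $P_\theta$ for the law of one anecdote. She also observes a real signal $y$, independent of $\vec x$ given $\theta$. This includes the case where she knows the state and the case where she knows only her sample. Her posterior mean is $\theta_S=\mathbb E[\theta\mid\vec x,y]$.

**Assumption 1.** The density $f$ is positive, locally Lipschitz, and continuously differentiable away from $0$. It is nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$. Its Fisher information $I$ is finite.

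We allow $L=\sup_{x\ne0}s(x)$ to be infinite. It is finite for Laplace, logistic, Student and two-sided Pareto noise, and infinite for Gaussian noise.

**Communication.** The sender shows a possibly empty set of at most $k$ of her anecdotes. The receiver sees only their values.

**Equilibrium.** In a perfect Bayesian equilibrium the sender, who may randomize, chooses optimally among her feasible messages. The receiver takes the mean of his belief, which is a version of the conditional law of $\theta$ given the message. Since $f>0$, no message excludes any state.

The *loss* is $\mathbb E(a-\theta)^2$, and $V^{\rm eq}(n,k)$ is its infimum over equilibria. In equilibrium the sender's expected loss exceeds the receiver's by exactly $b^2$, so the players rank equilibria alike.

**Commitment.** A *mechanism* assigns a possibly empty menu of lotteries over actions to each set of at most $k$ anecdotes. The sender picks a favorite lottery from the menus of the sets she holds. We identify a lottery with its mean and variance, and require that the assignment have a Borel graph and that a favorite exist almost surely. Let $V^{\rm com}(n,k)$ be the infimum of the loss over mechanisms and best responses. Every equilibrium, with or without added cheap talk, defines a mechanism. Hence $V^{\rm com}\le V^{\rm eq}$.

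### 2.2 Discussion of Modeling Assumptions

**Prior and silence.** Haghtalab et al. use a diffuse prior, require exactly one anecdote, and study translation invariant strategies. We use a proper prior, permit silence, and allow all strategies, so our results do not contradict theirs. By rescaling, $[0,1]$ can be replaced by any bounded interval without changing the limits.

**One round.** The receiver cannot hear a report and then demand particular anecdotes. That is a different problem, studied by Glazer and Rubinstein (2004).

**Conventions.** Our equilibria use a shared convention that depends on fine details of the anecdotes. We prove that it exists, and do not claim that it is simple or that players would coordinate on it.

## 3 The Square-Root Law

All limits are along sequences of pairs $(n,k)$ with $k\le n$ and $k\to\infty$.

**Theorem 1.** *Let $V$ be either $V^{\rm eq}(n,k)$ or $V^{\rm com}(n,k)$.*

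1. *If $k^2/n\to0$, then $k^2V\to\pi^2/(6L^2)$, read as $0$ when $L=\infty$.*
2. *If $k^2/n\to\infty$, then $nV\to1/I$.*
3. *If $k^2/n\to\gamma\in(0,\infty)$ and $L<\infty$, then $1/I<\liminf nV\le\limsup nV<\infty$.*

*Consequently, when $L<\infty$, the loss $V$ has order $1/k^2+1/n$, and $nV\to1/I$ if and only if $k/\sqrt n\to\infty$.*

Appendix A deduces this from the results of Sections 4 and 5.

A random sample of size $N$ gives loss asymptotic to $1/(NI)$. In the first regime, $k$ selected anecdotes are therefore worth $6L^2k^2/(\pi^2I)$ random ones. For the Pareto density $f(x)=(1+|x|)^{-3}$, which Haghtalab et al. use to illustrate the curse, $L=3$ and $I=9/2$. The equivalent sample size is $12k^2/\pi^2$.

**Corollary 1.** *Let $L<\infty$. For every $\eta>0$ there is $K$ such that, for all $k\ge K$ and all $n\ge Kk^2$,*

$$\Big|k^2V^{\rm eq}(n,k)-\frac{\pi^2}{6L^2}\Big|\le\eta .$$

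Compare this with reporting the $k$ highest anecdotes $x_{(1)}>\dots>x_{(k)}$. Their likelihood is proportional to $F(x_{(k)}-\theta)^{n-k}\prod_i f(x_{(i)}-\theta)$. Suppose $s(x)\to0$ as $x\to\infty$, as in the Pareto case. For fixed $k$ and $n\to\infty$, we have $x_{(k)}\to\infty$ while $n(1-F(x_{(k)}))$ stays bounded in probability. All likelihood ratios then tend to one, and the receiver learns nothing. By Corollary 1, the same players with the same evidence have an equilibrium in which he learns the state almost exactly.

## 4 Certificate Equilibria

A certificate for the claim "the state is $t$" will consist of $k$ anecdotes whose offsets from $t$ resemble a chosen distribution $Q$. Such sets must be harder to find in every lower state. To express this, put

$$s_d(x)=\frac{\log f(x)-\log f(x+d)}{d},\qquad s_0=s .$$

**Definition 1.** A smooth function $w\ge0$ with compact support in $\mathbb R\setminus\{0\}$ is an *admissible weight* if $Q(dx)=w(x)f(x)\,dx$ is a probability measure and $\min_{0\le d\le1}\int s_d\,dQ>0$. We write

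$$\sigma=\int s\,dQ,\qquad \chi^2=\int(w-1)^2f .$$

**Theorem 2.** *Let $w$ be admissible, let $h>0$, and suppose $k^2/n\to\gamma\in[0,\infty)$. For all large $k$ there is a perfect Bayesian equilibrium with finitely many actions such that*

$$k^2\,\mathbb E(a-\theta)^2\longrightarrow\frac{\pi^2/6+h^2/12+\gamma\chi^2}{\sigma^2}. \tag{1}$$

The three terms come from luck in finding certificates, from rounding claims to a grid, and from sampling noise. The weight trades the first against the last.

**Lemma 1.** *There are admissible weights with $\sigma$ arbitrarily close to $L$ (arbitrarily large if $L=\infty$). There are also admissible weights with $\chi^2/\sigma^2$ arbitrarily close to $1/I$.*

Short reports should use anecdotes whose frequency is most sensitive to the state. In the Pareto example these lie just above the mode. Long reports should be almost representative, with a slight upward tilt.

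The proofs are in Appendix B. The intuition for Theorem 2 has three parts.

First, space the claims $t_j$ about $h/(\sigma k)$ apart, and designate so few certificates of *grade* $j$ that a sender in state $t_j$ holds about one. In a nearby state $\theta$ she holds about $e^{\sigma k(\theta-t_j)}$. She presents her highest grade, and the resulting error is approximately Gumbel.

Second, a fixed point argument makes the action $a_j$ after grade $j$ equal to the mean state given that grade. This is not yet an equilibrium, since different certificates of one grade have slightly different posterior means.

Third, a sender with two certificates of her best grade is indifferent between them, and holding two is better news than holding one. By breaking such ties in favor of a certificate, she raises the posterior mean it induces. Small changes to her tie-breaking make all posterior means within a grade exactly equal.

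## 5 Communication with Receiver Commitment

Let $\bar a$ be the mean of the lottery that the sender chooses. The loss is at least $\mathbb E(\bar a-\theta)^2$.

**Theorem 3.** *Consider any sequence of mechanisms and best responses.*

*(a) Suppose $L<\infty$, $k/n\to0$, and the loss is $O(1/k^2)$. The distribution function $H$ of any weak limit point of $kL(\bar a-\theta)$ satisfies*

$$H(z+u)\le H(z)^{\exp(-u)}\qquad(z\in\mathbb R,\ u\ge0). \tag{2}$$

*In particular, $H$ has variance at least $\pi^2/6$ and is not Gaussian.*

*(b) Suppose the loss is $O(1/n)$. Any weak limit point of $\sqrt n(\bar a-\theta)$ is the convolution of $N(0,1/I)$ with a probability distribution.*

The Gumbel law $\exp(-e^{-z})$ satisfies (2) with equality. The reason for (2) is that a sender in state $\theta-u/(kL)$ holds, inside her own sample, a sample from state $\theta$ that is smaller only by a fraction of about $u/k$. The next lemma limits how much that fraction can matter.

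**Lemma 2.** *Fix a law $P$ on $\mathbb R$ and a measurable family of sets with at most $k$ points each. Call a sample* free *if it contains no member of the family. Let $e^{-\Phi(N)}$ be the probability that $N$ independent draws are free. If $N\ge k$ and $\Phi(N)<\infty$, then*

$$1-e^{-(\Phi(N+1)-\Phi(N))}\le\frac{k\,\Phi(N)}{N-k+1}.$$

Roughly, $\Phi$ grows no faster than $N^k$, which is its growth when certificates are designated independently. The proofs are in Appendix C.

## 6 Conclusion

For heavy-tailed noise, the most extreme anecdotes of an expert say almost nothing. Her ability to assemble a rare combination of ordinary anecdotes says a great deal. In the best equilibrium, precision grows with the square of the report's length until it reaches the precision of the whole sample.

**Extensions.** Three questions remain open. When $k^2/n$ has a positive finite limit, we know the order of the loss but not its constant. Our results do not give the best loss for a small fixed $k$. Finally, we do not know whether a translation invariant equilibrium under a diffuse prior can attain the same rates.

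## References

Arratia, R., L. Goldstein and L. Gordon (1989). Two moments suffice for Poisson approximations: the Chen–Stein method. *Annals of Probability* 17.

Barak-Pelleg, D. and D. Berend (2026). Power and limits of subset selection in statistical estimation. arXiv:2607.03391.

Chaidos, P., A. Kiayias, L. Reyzin and A. Zinovyev (2024). Approximate lower bound arguments. *EUROCRYPT*.

Crawford, V. and J. Sobel (1982). Strategic information transmission. *Econometrica* 50.

Di Tillio, A., M. Ottaviani and P. N. Sørensen (2021). Strategic sample selection. *Econometrica* 89.

Farina, A., G. Fréchette, A. Ispano, A. Lizzeri and J. Perego (2026). The selective disclosure of evidence: an experiment. *Review of Economic Studies*.

Fishman, M. and K. Hagerty (1990). The optimal amount of discretion to allow in disclosure. *Quarterly Journal of Economics* 105.

Gao, Y. (2022). Inference from selectively disclosed data. arXiv:2204.07191.

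Glazer, J. and A. Rubinstein (2004). On optimal rules of persuasion. *Econometrica* 72.

Glazer, J. and A. Rubinstein (2006). A study in the pragmatics of persuasion: a game theoretical approach. *Theoretical Economics* 1.

Goldwasser, S. and M. Sipser (1986). Private coins versus public coins in interactive proof systems. *STOC*.

Haghtalab, N., N. Immorlica, B. Lucier, M. Mobius and D. Mohan (2022). Communicating with anecdotes. arXiv preprint.

Hart, S., I. Kremer and M. Perry (2017). Evidence games: truth and commitment. *American Economic Review* 107.

Ma, Y., R. Nowak, P. Rigollet, X. Zhang and X. Zhu (2018). Teacher improves learning by selecting a training subset. *AISTATS*.

Milgrom, P. (1981). Good news and bad news: representation theorems and applications. *Bell Journal of Economics* 12.

Paturi, R., P. Pudlák and F. Zane (1997). Satisfiability coding lemma. *FOCS*.

Sher, I. (2011). Credibility and determinism in a game of persuasion. *Games and Economic Behavior* 71.

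Traxler, P. (2009). Variable influences in conjunctive normal forms. *SAT*.

van der Vaart, A. (1998). *Asymptotic Statistics*. Cambridge University Press.

## Appendix A. Proofs for Section 3

**Proof of Theorem 1.** It suffices to bound $V^{\rm eq}$ from above and $V^{\rm com}$ from below.

*Upper bounds.* For part 1, apply (1) with $\gamma=0$, then let $h\to0$ and $\sigma\to L$ using Lemma 1. For part 3, apply (1) with any admissible weight.

For part 2, fix $\gamma>0$ and use the equilibrium with capacity $k'=\lfloor\sqrt{\gamma n}\rfloor$, which is eventually below $k$. It remains an equilibrium at capacity $k$ if longer messages induce the same belief as silence. Thus

$$\limsup nV^{\rm eq}\le\frac{\pi^2/6+h^2/12}{\gamma\sigma^2}+\frac{\chi^2}{\sigma^2}.$$

Let $\gamma\to\infty$ and apply Lemma 1.

*Lower bounds.* Take mechanisms whose scaled losses are within $o(1)$ of optimal. By the upper bounds, their scaled errors are tight. Second moments are lower semicontinuous under weak convergence, so Theorem 3(a) gives part 1, and Theorem 3(b) gives $\liminf nV\ge1/I$ in parts 2 and 3.

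If equality held in part 3, then along a subsequence $\sqrt n(\bar a-\theta)$ would converge to exactly $N(0,1/I)$. Then $kL(\bar a-\theta)$ would have a Gaussian limit, contradicting Theorem 3(a).

The final assertions follow by passing to subsequences on which $k^2/n$ converges in $[0,\infty]$. ∎

**Proof of Corollary 1.** Counterexamples for $K=1,2,\dots$ would form a sequence contradicting part 1. ∎

## Appendix B. Proofs for Section 4

**Proof of Lemma 1.** Given $0<\ell<L$, there is an interval in $(0,\infty)$ on which $s>\ell$. For $x$ in it, $s_d(x)>0$ for all $d\in[0,1]$, because $f$ is nonincreasing on $(0,\infty)$. Any normalized smooth weight supported in that interval is admissible and has $\sigma>\ell$.

For the second claim, work in $L^2(f)$. Put $\tilde s_0=s$ and

$$\tilde s_d=\frac2d\Big(1-\sqrt{f(\cdot+d)/f}\Big)\qquad(0<d\le1).$$

Then $s_d\ge\tilde s_d$, since $-\log z\ge2(1-\sqrt z)$. Because $I<\infty$, the function $\sqrt f$ has a square-integrable derivative, so $d\mapsto\tilde s_d$ is continuous from $[0,1]$ to $L^2(f)$. Also $\langle1,\tilde s_0\rangle=0$, and $\langle1,\tilde s_d\rangle>0$ for $d>0$ by Cauchy–Schwarz.

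Choose a bounded, mean-zero $g$ close to $s$. Then $\langle g,\tilde s_d\rangle>0$ near $d=0$. Hence, for small $\eta>0$, the function $w_0=1+\eta g$ is positive and $\min_d\langle w_0,\tilde s_d\rangle>0$. Its ratio $\chi^2/\sigma^2$ equals $\|g\|^2/\langle g,s\rangle^2$, which is close to $1/I$. The minimum and the ratio are both continuous in $L^2(f)$ at $w_0$. So we may replace $w_0$ by a nearby normalized smooth $w\ge0$ with compact support avoiding $0$. ∎

The rest of this appendix proves Theorem 2. Fix $w,h,\gamma$ and take $k$ large. Positive constants $c,C$ may change from line to line. They do not depend on $k$, the state, the grade or the anecdotes. Note that $n\ge ck^2$. Put

$$\kappa=\sigma k,\qquad\tau^2=\gamma\chi^2,\qquad J=\lceil\kappa/h\rceil,\qquad t_j=j/J\quad(0\le j\le J).$$

Then $\kappa/J\le h$ and $\kappa/J\to h$. Grade $0$ stands for silence, and $Z$ is a standard normal variable.

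Distances between distributions are supremum distances between distribution functions. The Dvoretzky–Kiefer–Wolfowitz (DKW) inequality says that the empirical distribution of $N$ independent draws is farther than $z$ from their law with probability at most $2e^{-2Nz^2}$.

### B.1 Independent Grades

Fix a continuous $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For a $k$-set $S$ and $1\le j\le J$, let $\Delta_j(S)$ be the distance between $Q$ and the empirical distribution of $S-t_j$. Define

$$q_j(S)=e^{\gamma(1+\chi^2)/2}\,\frac{k!}{n^k}\,\zeta\big(k^{1/4}\Delta_j(S)\big)\prod_{x\in S}w(x-t_j).$$

This is a continuous function on $\mathbb R^k$ with compact support. Since $q_j\le C(C/k)^k$, the number $\bar q=\sup_S\sum_jq_j(S)$ satisfies $4^k\bar q\to0$.

We first study an auxiliary model. Given the sample, each $k$-subset $S$ independently becomes a certificate of grade $j$ with probability $q_j(S)$, and otherwise has no grade. Section B.2 removes this randomness.

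Suppose $q_j(S)>0$ and put $d=t_j-\theta$. The likelihood ratio of $S$ is

$$\Lambda_S(\theta)=\prod_{x\in S}\frac{f(x-\theta)}{f(x-t_j)}=\exp\Big(-d\sum_{x\in S}s_d(x-t_j)\Big).$$

The map $(x,d)\mapsto s_d(x)$ is continuous on $\operatorname{supp}w\times[-1,1]$, and $\Delta_j(S)\le2k^{-1/4}$. So $k^{-1}\sum_{x\in S} s_d(x-t_j)$ tends to $\int s_d\,dQ$, uniformly in $d,j,S$. For $\theta=t_j+u/\kappa\in[0,1]$, this and admissibility give

$$\Lambda_S\le e^{C|u|},\qquad\Lambda_S\le e^{-c|u|}\ \text{ if }u\le0,\qquad\Lambda_S\to e^u\ \text{ for fixed }u. \tag{3}$$

**Lemma B.1.** *Take between $n-2k$ and $n$ points whose empirical distribution is within $O(k^{-1/3})$ of $P_{t_i}$. Summing over their $k$-subsets, we have uniformly*

$$\sum_Sq_i(S)=(1+o(1))\Big(\frac1n\sum_xw(x-t_i)\Big)^k .$$

*Proof.* Draw $k$ of the points with replacement, with probabilities proportional to $w(x-t_i)$. The ratio of the left side to the $k$th power on the right is

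$$e^{\gamma(1+\chi^2)/2}\,\mathbb E\big[\zeta(k^{1/4}\Delta_i);\ \text{the draws are distinct}\big].$$

Since $w$ has bounded variation, the law of a draw minus $t_i$ is within $O(k^{-1/3})$ of $Q$. By DKW, $\zeta=1$ with probability tending to one.

Each point has probability $O(1/n)$, and the squared probabilities sum to $(1+\chi^2+o(1))/n$. The number of coinciding pairs of draws therefore has mean tending to $\gamma(1+\chi^2)/2$. Its total variation distance from a Poisson law with the same mean is $O(k^3/n^2)$, by the Chen–Stein bound (Arratia et al., 1989, Theorem 1). So the draws are distinct with probability tending to $e^{-\gamma(1+\chi^2)/2}$. ∎

To condition on particular messages, we *plant* $r$ disjoint $k$-sets in the sample and draw the other $n-rk$ anecdotes from $P_\theta$. Either $r=j=0$, or $r\in\{1,2\}$, $j\ge1$ and each planted set has $q_j>0$. Let $\Lambda$ be the product of the likelihood ratios of the planted sets. Let $N_i$ count the certificates of grade $i$ containing at least one unplanted anecdote, with $N_0=0$. Put $c_r(N)=N!/(N+r)!$ and

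$$W^-(\theta)=\mathbf 1\{t_j\le\theta+b/2\}\ \mathbb E\big[c_r(N_j);\ N_i=0\text{ for all }i>j\big],$$

$$W^+(\theta)=\mathbb E\big[c_r(N_j);\ N_i=0\text{ for all }i>j\text{ with }t_i\le\theta+b/2\big].$$

For $B\in\{0,1,\dots,\infty\}$, define

$$\Psi_{r,B}(v)=\Pr\big(\mathrm{Poisson}(e^v)\ge r\big)\,\exp\Big(-\sum_{l=1}^Be^{v-lh}\Big).$$

**Lemma B.2.** *Write $\theta=t_j+u/\kappa\in[0,1]$. The grade and the planted sets may vary arbitrarily with $k$.*

*(a) $\Lambda W^+\le Ce^{-c|u|}$.*

*(b) If $r$ and $u$ are fixed and $J-j\to B$, then $\Lambda W^\pm\to e^{-r^2\tau^2/2}\,\mathbb E\,\Psi_{r,B}(u+\tau Z)$.*

*Proof.* We use the expansion

$$\mathbb E_\theta\,w(x-t)=1+\sigma(\theta-t)+o(|\theta-t|). \tag{4}$$

(a) By (3), only large positive $u$ needs attention. Choose the smallest $i>j$ with $0\le\theta-t_i\le k^{-1/3}$, and put $u'=\kappa(\theta-t_i)$. Since $u\le\kappa$,

$$\sigma k^{2/3}\ge u'\ge\min(u,\sigma k^{2/3})-h\ge cu^{2/3}.$$

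Consider only the unplanted anecdotes. By DKW, they satisfy the hypothesis of Lemma B.1 except with probability $2e^{-ck^{4/3}}$. By (4) and Hoeffding's inequality, their average of $w(x-t_i)$ is at least $1+u'/(4k)$ except with probability $e^{-cu'^2}$. When both hold, Lemma B.1 and $(1-2k/n)^k\ge c$ give $\sum_Sq_i(S)\ge ce^{u'/8}$. Hence

$$W^+\le\Pr(N_i=0)\le Ce^{-cu'^2}+\exp(-ce^{u'/8})\le Ce^{-cu^{4/3}}.$$

Together with $\Lambda\le e^{Cu}$, this proves (a).

(b) We first discard high grades. Let $t_i\ge\theta$, and let $S$ contain $l$ planted and $k-l$ unplanted anecdotes. Change the law of the unplanted ones from $P_\theta$ to $P_{t_i}$. Wherever $q_i(S)>0$, their likelihood ratio is at most $C^le^{-ck(t_i-\theta)}$ by (3). Since $\int wf=1$,

$$\mathbb E\,q_i(S)\le C^{l+1}\,\frac{k!}{n^k}\,e^{-ck(t_i-\theta)}.$$

There are at most $\frac{(2k)^l}{l!}\frac{n^{k-l}}{(k-l)!}$ such sets. Therefore

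$$\mathbb EN_i\le Ce^{-ck(t_i-\theta)}\sum_l\frac{(Ck^2/n)^l}{l!}\le Ce^{-ck(t_i-\theta)}.$$

For fixed $u$, the probability of any certificate above grade $j+R$ thus tends to zero as $R\to\infty$, uniformly in $k$.

Now fix $l\ge0$ and consider

$$\frac kn\sum_x\big(w(x-t_{j+l})-1\big),$$

summed over the whole sample. The planted anecdotes contribute $r\tau^2+o(1)$, since $\int w\,dQ=1+\chi^2$. By (4), the others contribute a mean of $u-lh+o(1)$. By the central limit theorem their fluctuation converges to $\tau Z$. The same $Z$ serves for all fixed $l$, because $w$ is Lipschitz.

Put $Y=u+r\tau^2+\tau Z$. By DKW and Lemma B.1, the conditional means of the $N_{j+l}$ given the sample converge jointly in law to $e^{Y-lh}$, for those $l$ with $1\le j+l\le J$. Omitting the entirely planted subsets changes these means by at most $4^k\bar q$.

Given the sample, any finite list of the counts is within total variation distance $\bar q$ times the sum of their means of independent Poisson variables (Le Cam's inequality). Also $\mathbb E\,c_r(\mathrm{Poisson}(z))=z^{-r}\Pr(\mathrm{Poisson}(z)\ge r)$. With (3), we obtain

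$$\Lambda W^\pm\to e^{ru}\,\mathbb E\big[e^{-rY}\Psi_{r,B}(Y)\big].$$

The identity $\mathbb E[e^{-\alpha Z}g(Z+\alpha)]=e^{\alpha^2/2}\,\mathbb Eg(Z)$, with $\alpha=r\tau$, finishes the proof. ∎

### B.2 A Fixed Codebook

Cut a bounded interval containing $\operatorname{supp}w+[0,1]$ into cells of length $\varepsilon$. A *codebook* assigns to each set of $k$ distinct cells either a grade in $\{1,\dots,J\}$ or no grade. A set of $k$ anecdotes is now a certificate of grade $j$ if it occupies $k$ distinct cells with that grade. Let $\mathcal C_j\subset\mathbb R^k$ be the set of these certificates, with the measure

$$\nu_j(dm)=\binom nk\prod_{x\in m}f(x-t_j)\,dm .$$

Two members of $\mathcal C_j$ are *compatible* if they occupy $2k$ distinct cells and their union contains no third certificate of any grade.

**Lemma B.3.** *For every large $k$ there is a codebook with the following properties.*

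*(a) $c\le\nu_j(\mathcal C_j)\le C$ for every $j\ge1$.*

*(b) For each $m\in\mathcal C_j$, the members incompatible with $m$ have measure at most $\nu_j(\mathcal C_j)/4$.*

*(c) Lemma B.2 holds for this codebook when we plant nothing ($r=j=0$), one member of $\mathcal C_j$, or a compatible pair. The bound in its part (a) becomes $Ce^{-c|u|}+e^{-k}$.*

*Proof.* Fix $n,k$ and let $\varepsilon\to0$. In this proof, constants in $O(\cdot)$ may depend on $n,k$. Grade the sets of cells independently, using the probabilities $q_j$ at their midpoints. Consider three kinds of quantities:

1. $\mathbb E[c_r(N_j);\ N_i=0\text{ for }j<i\le l]$, for each $r$, each $j\le l\le J$, each placement of the planted sets in $rk$ distinct cells, and each $\theta$ in a finite grid;
2. $\nu_j(\mathcal C_j)$ for each $j$;
3. for each $j$ and each set of $k$ planted cells, the $\nu_j$-measure of those $m'\in\mathcal C_j$ that avoid these cells and for which some graded set mixes these cells with those of $m'$.

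In the first kind, discard samples in which two anecdotes share a cell, at a cost of $O(\varepsilon)$. Since $\|P_\theta-P_{\theta'}\|_{TV}\le f(0)|\theta-\theta'|$, a grid independent of $\varepsilon$ controls all states to any prescribed accuracy.

Each quantity now depends only on the grades of sets containing an unplanted cell. Changing the grade of a set with $i\ge1$ unplanted cells changes the quantity by $O(\varepsilon^i)$, because all those cells must be occupied for the grade to matter. There are $O(\varepsilon^{-i})$ such sets, so the squared changes sum to $O(\varepsilon)$. By McDiarmid's bounded differences inequality, a deviation of $\eta$ from the mean has probability at most $2\exp(-\eta^2/O(\varepsilon))$. There are only $O(\varepsilon^{-2k})$ quantities. For small $\varepsilon$, some codebook therefore puts all of them within any prescribed $\eta$ of their means.

It remains to identify the means. By uniform continuity of the $q_j$, means of the first kind approach their values in Section B.1 with the midpoints planted, uniformly. Means of the second kind approach

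$$e^{\gamma(1+\chi^2)/2}\binom nk\frac{k!}{n^k}\ \mathbb E\,\zeta(k^{1/4}\Delta),$$

where $\Delta$ is the distance from $Q$ of the empirical distribution of $k$ draws from $Q$. By DKW, this tends to $e^{\gamma\chi^2/2}$ as $k\to\infty$, giving (a). By independence of the grades, means of the third kind are at most $4^k\bar q$ times those of the second. Certificates sharing a cell with a given $m$ have measure $O(\varepsilon)$. This gives (b).

For (c), make the total error in the first kind at most $e^{-k^2}$, and take $\varepsilon\le k^{-2}$. The midpoints of a certificate of grade $j$ have $q_j>0$. Moving its anecdotes to the midpoints changes $\log\Lambda$ by at most $Ck\varepsilon$, and $\Lambda\le e^{Ck}$. So (c) follows from Lemma B.2. ∎

### B.3 Ordering the Posterior Means

Define

$$G_{r,A,B}(u)=\mathbf 1\{-Ah\le u\le Bh\}\ \mathbb E\,\Psi_{r,B}(u+\tau Z).$$

Here $A,B\in\{0,1,\dots,\infty\}$. We require $A\ge1$ when $r\in\{1,2\}$, and $A=0$, $B\ge1$ when $r=0$. These parameter sets are compact.

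We have $\Psi_{r,B}(v)\le e^v$ if $r\ge1$, and $\Psi_{r,B}(v)\le e^{h-v}$ if $B\ge1$. Hence $G\le Ce^{-|u|}$. The moments of $G$ are therefore continuous in $(A,B)$, and $\int G$ is bounded away from zero. Let $M_r(A,B)$ be the mean of the density proportional to $G_{r,A,B}$.

The next lemma says that a higher grade is better news, and so is a second certificate.

**Lemma B.4.** *There is $\delta>0$ such that, whenever the terms are defined,*

$$h+M_1(A+1,B-1)-M_{\min(A,1)}(A,B)\ge4\delta,\qquad M_2(A,B)-M_1(A,B)\ge4\delta .$$

*Proof.* With $z=e^v$ and $r\in\{0,1\}$,

$$\frac{\Psi_{1,B-1}(v-h)}{\Psi_{r,B}(v)}=\frac{\exp(ze^{-h})-1}{(1-e^{-z})^r},\qquad\frac{\Psi_{2,B}(v)}{\Psi_{1,B}(v)}=1-\frac z{e^z-1}.$$

Both ratios are strictly increasing, since $(e^z-1)/z$ increases and $(1-e^{-z})/z$ decreases.

Gaussian smoothing preserves this property. Indeed, if $\tau>0$ and $\Psi$ is the denominator, the smoothed ratio at $u$ is the expectation of the original ratio under the density proportional to $\Psi(v)e^{-(v-u)^2/(2\tau^2)}$. That density increases strictly with $u$ in likelihood ratio order.

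Each difference in the lemma thus compares the means of two densities on $[-Ah,Bh]$ with a strictly increasing ratio, and is positive. Continuity and compactness give a uniform bound. ∎

### B.4 Proof of Theorem 2

Fix the codebook from Lemma B.3. Put

$$a_j^0=t_j+\frac{M_{\min(j,1)}(j,J-j)}\kappa,\qquad\mathcal A=\prod_{j=0}^J\Big[a_j^0-\frac\delta\kappa,\ a_j^0+\frac\delta\kappa\Big].$$

By Lemma B.4, for large $k$ every vector in $\mathcal A$ is strictly increasing and satisfies $|a_j-t_j|\le C/k$.

Suppose the receiver takes $a_j$ after a certificate of grade $j$, and $a_0$ after every other message. A best response chooses among the available grades that minimize $|a_j-\theta_S-b|$. Let $\varphi_j(\vec x,y)$, symmetric in $\vec x$, be the probability of choosing grade $j$. For grade $0$ the sender stays silent. If she has one certificate of the chosen grade, she sends it. If she has several, she draws an ordered pair of distinct ones uniformly and tosses a fair coin between them. Step 3 will bias this coin.

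**Step 1: Beliefs after individual messages.** For planted sets as in Lemma B.3(c), define

$$\rho(\theta)=p(\theta)\,\Lambda(\theta)\,\mathbb E\big[\varphi_j\,c_r(N_j)\mid\theta,\text{ planted sets}\big].$$

By exchangeability of the sample, $\rho$ has the following meanings.

- For $r=0$, it is the joint density of the state and silence.
- For $r=1$, it is the joint density of the state and the message $m$ with respect to $d\theta\,\nu_j(dm)$. Call it $\rho_m$.
- For $r=2$, call it $\rho_{m,m'}$. The joint density of the state and the draw of the compatible ordered pair $(m,m')$, with respect to $d\theta\,\nu_j(dm)\,\nu_j(dm')$, is $\beta\rho_{m,m'}$. Here $\beta=\binom{n-k}k/\binom nk\to e^{-\gamma}$.

Let $E$ be the event $|\theta_S-\theta|>b/4$. Outside $E$, every action $a_i$ with $t_i\le\theta+b/2$ lies below the sender's ideal action, so among these she strictly prefers higher grades. Hence the expectation in $\rho$ lies between $W^-$ and $W^+$, up to an error of $\Pr(E\mid\theta,\text{planted sets})$.

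To bound this error, let $\hat\theta$ be the median of the unplanted anecdotes minus the median of $F$, truncated to $[0,1]$. Put $\eta=b/12$ and condition on the planted sets throughout. By Hoeffding's inequality, $\Pr(|\hat\theta-\theta|>\eta)\le2e^{-cn}$. By Markov's inequality, the sender assigns this event probability more than $\eta$ only with probability $Ce^{-cn}$. Otherwise $|\theta_S-\hat\theta|\le2\eta$. Thus $\Pr(E\mid\text{planted sets})\le Ce^{-cn}$. Since $p\Lambda$ is proportional to the posterior given the planted sets,

$$\int p\,\Lambda\,\Pr(E\mid\theta,\text{planted sets})\,d\theta\le Ce^{Ck-cn},$$

which is smaller than any power of $1/k$.

It follows that, for $l=0,1,2$,

$$\kappa\int\big(\kappa(\theta-t_j)\big)^l\rho(\theta)\,d\theta=p(t_j)\,e^{-r^2\tau^2/2}\int u^l\,G_{r,j,J-j}(u)\,du+o(1). \tag{5}$$

The error is uniform over grades, planted sets, vectors in $\mathcal A$ and best responses. To see this, take any sequence of these objects and pass to a subsequence on which $t_j$, $j$ and $J-j$ converge, the last two possibly to infinity. Lemma B.3(c) and dominated convergence show that both sides have the same limit.

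**Step 2: Correct actions for each grade.** By (5) and Lemma B.3(a), every grade has probability between $c/k$ and $C/k$, and uniformly

$$\mathbb E[\theta\mid\text{grade }j]=a_j^0+o(1/k). \tag{6}$$

Map $a\in\mathcal A$ to the set of vectors

$$\big(a_j+\mathbb E[(\theta-a_j)\varphi_j]\big)_{j=0}^J,$$

as $\varphi$ ranges over best responses to $a$. Coordinate $j$ is a convex combination of $a_j$ and the mean in (6), so the image lies in $\mathcal A$. The values are nonempty and convex. The graph is closed, because the feasible $\varphi$ form a weak-star compact set, the sender's expected payoff is jointly continuous in $(a,\varphi)$, and so is the displayed vector.

Kakutani's theorem gives $a\in\mathcal A$ and a best response $\varphi$ with $a_j=\mathbb E[\theta\mid\text{grade }j]$ for every $j$. Fix them. By (6), $a_j=a_j^0+o(1/k)$.

**Step 3: Correct actions for each certificate.** Fix $j\ge1$ and let $\bar\nu=\nu_j/\nu_j(\mathcal C_j)$. For $m\in\mathcal C_j$ and for compatible pairs, define

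$$D(m)=\int(\theta-a_j)\,\rho_m\,d\theta,\qquad g(m,m')=\beta\,\nu_j(\mathcal C_j)\int(\theta-a_j)\,\rho_{m,m'}\,d\theta .$$

The action $a_j$ is optimal after $m$ exactly when the imbalance $D(m)$ is zero. Step 2 gives $\int D\,d\bar\nu=0$. Equation (5) gives $\|D\|_\infty=o(k^{-2})$. The function $g$ is symmetric, and (5) together with the second inequality of Lemma B.4 gives $g\ge ck^{-2}$.

Change the coin as follows. After drawing a compatible pair $(m,m')$, the sender shows $m$ with probability $(1+\xi(m,m'))/2$, where $\xi$ is antisymmetric. For other pairs the coin stays fair. Counting both orders of each pair, the imbalance at $m$ becomes

$$D(m)+\int_{m'\text{ compatible with }m}\xi(m,m')\,g(m,m')\,\bar\nu(dm'). \tag{7}$$

On bounded measurable functions, define

$$(Tv)(m)=\int_{m'\text{ incompatible with }m}\big(v(m)-v(m')\big)\,\bar\nu(dm').$$

Lemma B.3(b) gives $\|T\|\le1/2$ in the supremum norm. So $v=D+Tv$ has a solution with $\|v\|_\infty\le2\|D\|_\infty$. Incompatibility is a symmetric relation, so $\int Tv\,d\bar\nu=0$, and hence $\int v\,d\bar\nu=0$. Set

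$$\xi(m,m')=\frac{v(m')-v(m)}{g(m,m')}.$$

This is antisymmetric and uniformly $o(1)$, so it defines valid probabilities. The integral in (7) equals $-v(m)+(Tv)(m)=-D(m)$. Every imbalance is now exactly zero.

The posterior mean is therefore $a_j$ after every certificate of grade $j$, and $a_0$ after silence. All other messages are off path, and we assign them the belief that follows silence. The sender's choice of grade has not changed, so she still best responds. This is a perfect Bayesian equilibrium.

**Step 4: The loss.** The loss is $\sum_j\Pr(\text{grade }j)\operatorname{Var}(\theta\mid\text{grade }j)$. By (5), $\kappa^2$ times the conditional variance is uniformly within $o(1)$ of the variance of the normalized $G_{\min(j,1),j,J-j}$. These variances are bounded and continuous in $(j,J-j)$. Grades within any fixed distance of $0$ or $J$ have total probability $O(1/k)$. So $\kappa^2$ times the loss tends to the variance of the normalized $G_{1,\infty,\infty}$.

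Let $\Gamma$ be standard Gumbel and put $v'=v-\log(1-e^{-h})$. Then

$$\Psi_{1,\infty}(v)=\exp(-e^{v'-h})-\exp(-e^{v'})=\Pr(0<\Gamma+v'\le h).$$

Up to a shift, the normalized $G_{1,\infty,\infty}$ is therefore the density of $U-\Gamma-\tau Z$, where $U$ is uniform on $[0,h]$ and the three variables are independent. Its variance is $h^2/12+\pi^2/6+\gamma\chi^2$. Since $\kappa=\sigma k$, this proves (1). ∎

## Appendix C. Proofs for Section 5

**Proof of Lemma 2.** Let $(Y_1,\dots,Y_N)$ have the law $P^N$ conditioned on being free. This law is exchangeable, and its relative entropy with respect to $P^N$ is $\Phi(N)$. Let $B_i$ be the set of $x$ such that $(Y_1,\dots,Y_i,x)$ is not free.

Given the first $i$ coordinates, $Y_{i+1}$ avoids $B_i$. Its conditional law therefore has relative entropy at least $-\log(1-P(B_i))\ge P(B_i)$ with respect to $P$. By the chain rule,

$$\Phi(N)\ge\sum_{i=0}^{N-1}\mathbb E\,P(B_i).$$

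If $x\in B_N$, some $k-1$ coordinates suffice to witness it. After a uniformly random permutation, they are all among the first $i$ with probability $\binom i{k-1}/\binom N{k-1}$. By exchangeability, $\Pr(x\in B_i)$ is at least this ratio times $\Pr(x\in B_N)$. Integrating over $x$ and summing over $i$ gives

$$\Phi(N)\ge\frac{\binom Nk}{\binom N{k-1}}\,\mathbb E\,P(B_N)=\frac{N-k+1}k\,\mathbb E\,P(B_N).$$

Finally, $\mathbb E\,P(B_N)=1-e^{-(\Phi(N+1)-\Phi(N))}$. ∎

**Lemma C.1.** *Fix $u>0$ and suppose $k/n\to0$. Uniformly over families as in Lemma 2 and probability laws with $P'\ge e^{-u/k}P$,*

$$(P')^n(\text{free})\le P^n(\text{free})^{\exp(-u)}+o(1).$$

*Proof.* Write $P'$ as a mixture that puts weight $e^{-u/k}$ on $P$. A sample from $P'$ then contains a sample from $P$ of size $\mathrm{Binomial}(n,e^{-u/k})$. Since $n/k\to\infty$, there is a deterministic $N_0=n-(u+o(1))n/k$ that this size exceeds with probability tending to one. Subsets of free samples are free, so

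$$(P')^n(\text{free})\le e^{-\Phi(N_0)}+o(1).$$

Consider any sequence of families and laws. Along subsequences where $\Phi(N_0)\to\infty$ there is nothing to prove, so suppose $\Phi(N_0)\le K$. For $N_0\le N<n$, as long as $\Phi(N)\le e^{u+1}K$, Lemma 2 gives uniformly

$$\Phi(N+1)\le\Big(1+(1+o(1))\frac kn\Big)\Phi(N).$$

By induction that bound on $\Phi$ persists up to $n$, and $\Phi(n)\le e^{u+o(1)}\Phi(N_0)$. Hence $e^{-\Phi(N_0)}\le\exp(-e^{-u}\Phi(n))+o(1)$. ∎

We next show that, in any accurate mechanism, the sender essentially takes the highest nearby action she can get. Suppose the loss is $O(R^{-2})$, where $R\to\infty$. Let $\mathcal M(\vec x)$ be the set of means of those lotteries available with sample $\vec x$ whose variance is at most $R^{-3/2}$. Put

$$T_t=\sup\big(\mathcal M(\vec x)\cap(-\infty,t]\big).$$

Events such as $\{T_t>z\}$ are projections of Borel sets, so they are universally measurable.

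**Lemma C.2.** *With probability tending to one, simultaneously for all $t\in[\theta+b/4,\ \theta+3b/4]$,*

$$\bar a\le T_t\le\bar a+2R^{-3/2}/b .$$

*Proof.* Let $\hat\theta$ be the sample median minus the median of $F$, truncated to $[0,1]$. It converges to $\theta$ in mean square, and hence so does $\theta_S$. By Markov's inequality, with probability tending to one the chosen lottery has variance at most $R^{-3/2}$, and both $\bar a$ and $\theta_S$ are within $b/8$ of $\theta$. On this event $\bar a\le T_t$.

If $a'\in\mathcal M(\vec x)$ and $\bar a<a'\le\theta+3b/4$, the sender's optimality gives

$$(a'-\bar a)(2\theta_S+2b-\bar a-a')\le R^{-3/2}.$$

The second factor is at least $7b/8$. ∎

**Proof of Theorem 3(a).** Take $R=k$, and pass to a subsequence on which $kL(\bar a-\theta)$ converges to $H$. Let $E_t$ be the event that $\mathcal M(\vec x)$ misses $(t,t+b/2]$, or equivalently that $T_{t+b/2}\le t$. This is the event that the sample is free of a certain family of sets of size at most $k$. By Lemma C.2, at every continuity point $z$ of $H$,

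$$\int p(\theta)\,P_\theta^n\big(E_{\theta+z/(kL)}\big)\,d\theta\to H(z). \tag{8}$$

Let $u>0$, let $z$ and $z+u$ be continuity points, and put $d=u/(kL)$. Since $s\le L$, we have $P_{\theta-d}\ge e^{-u/k}P_\theta$. Extend $p$ by zero outside $[0,1]$. Using (8), a change of variables, and continuity of translation in $L^1$,

$$H(z+u)=\int p(\theta)\,P^n_{\theta-d}\big(E_{\theta+z/(kL)}\big)\,d\theta+o(1).$$

By Lemma C.1 and Jensen's inequality, the right side is at most

$$\Big(\int p(\theta)\,P^n_\theta\big(E_{\theta+z/(kL)}\big)\,d\theta\Big)^{\exp(-u)}+o(1).$$

Applying (8) again proves (2) at continuity points. Right continuity extends it to all points.

Inequality (2) forces $0<H<1$ everywhere. It says that the nondecreasing function $\psi=-\log(-\log H)$ is $1$-Lipschitz. So $H$ is continuous, and if $X$ has law $H$, then $\psi(X)$ is standard Gumbel. A $1$-Lipschitz map cannot increase variance, so $\operatorname{Var}X\ge\pi^2/6$. Finally, (2) gives $1-H(u)\ge1-H(0)^{\exp(-u)}\ge ce^{-u}$ for $u\ge0$, which rules out a Gaussian tail. ∎

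**Proof of Theorem 3(b).** Take $R=\sqrt n$ and put $T=T_{\hat\theta+b/2}$, with $\hat\theta$ as in Lemma C.2. This is a function of $\vec x$ alone, whatever else the sender knows. Lemma C.2 gives $\sqrt n(T-\bar a)\to0$ in probability.

We use the Bernstein–von Mises theorem (van der Vaart, 1998, Theorem 10.1). It requires differentiability in quadratic mean with positive Fisher information, uniformly consistent tests, and a prior density that is continuous and positive near the true state. These hold at every $\theta\in(0,1)$: the function $\sqrt f$ has a square-integrable derivative, and $\hat\theta$ supplies the tests.

Let $\tilde\theta$ be the posterior median given $\vec x$. The theorem implies that the conditional law of $\sqrt n(\tilde\theta-\theta)$ given $\vec x$ converges to $N(0,1/I)$ in total variation, in probability. By dominated convergence this also holds when the state is drawn from the prior. In the decomposition

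$$\sqrt n(T-\theta)=\sqrt n(T-\tilde\theta)+\sqrt n(\tilde\theta-\theta),$$

the first term on the right is a function of $\vec x$, and it is tight because the other two terms are. Along a subsequence, the two terms on the right therefore converge jointly to independent variables, the second with law $N(0,1/I)$. ∎
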